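\documentclass[11pt,reqno]{amsproc}

\title[]{A short proof of strong well-posedness for SQG in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\RD}{R_D^\perp}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give one short proof of the three theorems of Constantin and Nguyen on strong solutions of the surface quasigeostrophic (SQG) equation in a bounded planar domain. They cover local and small data global well-posedness with fractional dissipation, large data global well-posedness with subcritical dissipation, and local well-posedness without dissipation. A single approximation is used, and each theorem reduces to one application of H\"older's inequality in the equation for the Laplacian of the scalar.
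\end{abstract}

\maketitle

\section{Introduction}
Fix a bounded open set $\Omega\subset\Rr^2$ with smooth boundary, and let $\La$ be the square root of the Dirichlet Laplacian of $\Omega$. We consider the surface quasigeostrophic (SQG) equation
\begin{equation}\label{SQG}
\pa_t\theta+u\cdot\na\theta+\kappa\La^{2\alpha}\theta=0,\qquad u=\RD\theta:=\na^\perp\La^{-1}\theta,\qquad \theta|_{t=0}=\theta_0,
\end{equation}
with $\alpha\in(0,1)$ and $\kappa\ge0$. We write $\|f\|_{s,D}=\|\La^sf\|_{L^2}$ for the norm of $D(\La^s)$, and recall that $D(\La^2)=H^2(\Omega)\cap H^1_0(\Omega)$. A solution on $[0,T]$ is a function $\theta\in L^\infty(0,T;D(\La^2))$ that satisfies \eqref{SQG} in the sense of distributions. For such a function $\pa_t\theta\in L^\infty(0,T;L^2)$, so the initial condition makes sense.

The three theorems below are due to Constantin and Nguyen \cite{CN}, and our purpose is to simplify their proofs. As in \cite{CN}, the domain is fixed and the dependence of constants on it is not displayed. The first theorem allows dissipation of any order.

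\begin{theo}\label{main1}
For each $\alpha\in(0,1)$ there are positive constants $M=M(\alpha)$ and $C=C(\alpha)$ with the following properties. Let $\kappa>0$ and $\theta_0\in D(\La^2)$.

1. With $T=\kappa/(M\|\theta_0\|_{2,D}^2)$, problem \eqref{SQG} has exactly one solution
\begin{equation}\label{class}
\theta\in L^\infty\big(0,T;D(\La^2)\big)\cap L^2\big(0,T;D(\La^{2+\alpha})\big).
\end{equation}

2. If $\|\theta_0\|_{2,D}<\kappa/C$, the solution is global, it satisfies \eqref{class} for every $T$, and $\|\theta(t)\|_{2,D}\le\|\theta_0\|_{2,D}$ for all $t\ge0$.
\end{theo}

In the subcritical range no smallness is needed.

\begin{theo}\label{main2}
If $\alpha\in(\frac12,1)$, $\kappa>0$ and $\theta_0\in D(\La^2)$, then for every $T>0$ problem \eqref{SQG} has exactly one solution in the class \eqref{class}.
\end{theo}

The last theorem treats the inviscid equation.

\begin{theo}\label{main3}
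Let $\kappa=0$ and $p\in(2,\infty)$. There is $c=c(p)>0$ such that, for $\theta_0\in H^1_0(\Omega)\cap W^{2,p}(\Omega)$ and $T=c/\|\theta_0\|_{W^{2,p}}$, problem \eqref{SQG} has exactly one solution
\[
\theta\in L^\infty\big(0,T;H^1_0(\Omega)\cap W^{2,p}(\Omega)\big).
\]
\end{theo}

Without boundaries, the mathematical theory of SQG began with \cite{CMT}. Global regularity is proved in \cite{Res,CW} for subcritical dissipation and in \cite{CV,KNV} for critical dissipation. In bounded domains the theory began with the work of Constantin and Ignatova \cite{CI1,CI2}, which includes local existence in $D(\La^2)$ for $\alpha=\frac12$. After \cite{CN}, Stokols and Vasseur \cite{SV} proved H\"older regularity up to the boundary for the critical equation. Constantin, Ignatova and Q.-H. Nguyen \cite{CIN} then proved its global regularity, and developed a local theory in H\"older spaces by localizing and extending the equation. For the inviscid equation on the half-plane, Jeong, Kim and Miura \cite{JKM} obtained well-posedness in $W^{3,p}$ and $C^{2,\beta}$ using odd reflection.

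In \cite{CN} each theorem has its own construction. Theorem \ref{main1} uses Galerkin approximations and a commutator estimate based on $L^p$ theory. Theorem \ref{main2} uses retarded mollifications and fractional product rules to reach $D(\La^{1+\alpha})$, and then a linear existence and uniqueness theory to reach $D(\La^2)$. Theorem \ref{main3} uses a Picard iteration with added viscosity, with three regularity bootstraps inside each step.

Here we add the term $-\eps\Delta\theta$ to the nonlinear equation and solve at the level of $D(\La^3)$, where the nonlinearity is controlled by the algebra property of $H^2$. At this level the equation for $w=-\Delta\theta$ holds almost everywhere, and both $\theta$ and $w$ admit $L^p$ estimates. In terms of the vector $\Theta=(\theta,u)$, the source term $F$ in the equation for $w$ satisfies $|F|\le C|\na\Theta||\na^2\Theta|$. Theorems \ref{main1}, \ref{main2} and \ref{main3} follow, respectively, from
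\begin{align*}
\|F\|_{L^2}&\le C\|\theta\|_{2+\alpha,D}\|\theta\|_{2,D},\\
\int_\Omega|Fw|\,dx&\le C\|\theta\|_{L^q}^{3-\frac5{2+\alpha}}\|\theta\|_{2+\alpha,D}^{\frac5{2+\alpha}},\qquad q=\frac{6\alpha+2}{2\alpha-1},\\
\|F\|_{L^p}&\le C\|w\|_{L^p}^2.
\end{align*}
The first bound needs only $L^2$ elliptic regularity and Sobolev embedding. The second is subquadratic in the dissipation exactly when $\alpha>\frac12$, so the estimate closes directly in $D(\La^2)$. The third holds because $\RD$ maps $H^1_0\cap W^{2,p}$ into $W^{2,p}$ (Lemma \ref{lem:W2p}). The bootstraps of \cite{CN} were designed to work without this fact, but it follows quickly from elliptic regularity and the $L^p$ Riesz transform bound already used there. Finally, one $L^2$ estimate gives both convergence as $\eps\to0$ and uniqueness, so no compactness lemma is needed.

Several ideas are borrowed. From \cite{CN} we take the observation that $u\cdot\na\theta$ vanishes on the boundary, the use of the equation for $\Delta\theta$, and the $L^2$ estimate for differences. Parabolic regularization with convergence in a low norm is the classical method of Kato \cite{Kato}, and artificial viscosity is used for SQG in \cite{CC,CN}. Combining an $L^q$ maximum principle with interpolation is the usual approach to subcritical SQG \cite{Res,CW}. Our contribution is to arrange these ideas so that the auxiliary constructions listed above become unnecessary. No result on SQG is used in the proofs.

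Section \ref{sec:pre} lists the linear facts that we quote. Section \ref{sec:1} constructs the approximations and proves Theorem \ref{main1}. Theorems \ref{main2} and \ref{main3} are proved in Sections \ref{sec:2} and \ref{sec:3}.

\section{Preliminaries}\label{sec:pre}
All function spaces are over $\Omega$. Let $(e_j)$ be an orthonormal basis of $L^2$ made of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. For $f=\sum f_je_j$ we have
\[
\La^sf=\sum_j\lambda_j^{s/2}f_je_j,\qquad \|f\|_{s,D}^2=\sum_j\lambda_j^sf_j^2 .
\]
Thus $\La^2=-\Delta$ on $D(\La^2)$, and $D(\La)=H^1_0$ with $\|\La f\|_{L^2}=\|\na f\|_{L^2}$. In particular $\|\RD f\|_{L^2}=\|f\|_{L^2}$.

Besides the Sobolev embeddings, we use four standard results, in which $p,q\in[2,\infty)$.
\begin{itemize}
\item[(a)] \emph{Elliptic regularity} \cite[Chapter 9]{GT}. If $k\ge0$ is an integer, $f\in H^1_0$ and $\Delta f\in W^{k,p}$, then $f\in W^{k+2,p}$ and $\|f\|_{W^{k+2,p}}\le C\|\Delta f\|_{W^{k,p}}$.
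\item[(b)] \emph{The heat semigroup is contractive} \cite[Chapter 1]{Dav}: $\|e^{-\tau\La^2}f\|_{L^p}\le\|f\|_{L^p}$ for $\tau\ge0$.
\item[(c)] \emph{The Riesz transform is bounded} \cite[Theorem C]{Shen}: $\|\na\La^{-1}f\|_{L^p}\le C\|f\|_{L^p}$.
\item[(d)] \emph{The Gagliardo--Nirenberg inequality} \cite[Theorem 1]{BM}. For real $s>2$ and $j=1,2$,
\[
\|f\|_{W^{j,p_j}}\le C\|f\|_{L^q}^{1-\frac js}\|f\|_{H^s}^{\frac js},\qquad \frac1{p_j}=\Big(1-\frac js\Big)\frac1q+\frac j{2s}.
\]
\end{itemize}
Theorem \ref{main1} needs only (a) with $p=2$.

By (a) and induction, $D(\La^s)$ embeds continuously in $H^s$ for integers $s\ge0$, and by interpolation it does so for all $s\ge0$. Applying this to $f$ and to $\La^{-1}f$ gives
\begin{equation}\label{Hs}
\|f\|_{H^s}+\|\RD f\|_{H^s}\le C\|f\|_{s,D},\qquad s\ge0.
\end{equation}
If $v$ is a bounded divergence-free vector field, then
\begin{equation}\label{cancel}
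\int_\Omega(v\cdot\na f)|f|^{p-2}f\,dx=\frac1p\int_\Omega v\cdot\na|f|^p\,dx=0,\qquad f\in H^1_0,\quad 2\le p<\infty.
\end{equation}
This is clear for $f\in C_c^\infty(\Omega)$, and it extends by density because $H^1\subset L^{2p-2}$. By \eqref{Hs}, it applies to $v=\RD g$ for every $g\in D(\La^2)$.

\section{Proof of Theorem \ref{main1}}\label{sec:1}
The first two subsections serve all three theorems, and in them $\kappa\ge0$ is arbitrary.

\subsection{Technical lemmas}
\begin{lemm}\label{lem:product}
If $f\in D(\La^2)$ and $g\in D(\La^3)$, then $\RD f\cdot\na g\in D(\La^2)$ and
\begin{equation}\label{product}
\|\RD f\cdot\na g\|_{2,D}\le C\|f\|_{2,D}\|g\|_{3,D}.
\end{equation}
\end{lemm}
\begin{proof}
Since $H^2$ is an algebra, \eqref{Hs} bounds the $H^2$ norm of the product by the right side of \eqref{product}. The functions $\La^{-1}f$ and $g$ belong to $H^3\subset C^1(\overline\Omega)$ and vanish on $\pa\Omega$. Their gradients are therefore parallel on $\pa\Omega$, so $\na^\perp\La^{-1}f\cdot\na g=0$ there. Hence the product lies in $H^2\cap H^1_0$.
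\end{proof}

For $\theta_0\in D(\La^2)$ and $\eps\in(0,1]$, set $L=\kappa\La^{2\alpha}+\eps\La^2$ and consider
\begin{equation}\label{approx}
\pa_t\theta^\eps+u^\eps\cdot\na\theta^\eps+L\theta^\eps=0,\qquad u^\eps=\RD\theta^\eps,\qquad\theta^\eps(0)=e^{-\eps\La^2}\theta_0\in D(\La^3).
\end{equation}

\begin{lemm}\label{lem:approx}
Problem \eqref{approx} has a solution on an interval $[0,T_\eps)$ such that
\begin{equation}\label{reg}
\theta^\eps\in C\big([0,T];D(\La^3)\big)\cap L^2\big(0,T;D(\La^4)\big),\qquad\pa_t\theta^\eps\in L^2\big(0,T;D(\La^2)\big)
\end{equation}
for all $T<T_\eps$. If $T_\eps<\infty$, then $\|\theta^\eps(t)\|_{2,D}$ is unbounded on $[0,T_\eps)$.
\end{lemm}
\begin{proof}
Given $f(0)\in D(\La^3)$ and $g\in L^2(0,T;D(\La^2))$, solve $\pa_tf+Lf=g$ coefficient by coefficient. Then $(f_j^2)'+\eps\lambda_jf_j^2\le g_j^2/(\eps\lambda_j)$. Multiplying by $\lambda_j^3$, integrating and summing, we get
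\begin{equation}\label{linear}
\|f(t)\|_{3,D}^2+\eps\int_0^t\|f\|_{4,D}^2\,d\tau\le\|f(0)\|_{3,D}^2+\frac1\eps\int_0^t\|g\|_{2,D}^2\,d\tau.
\end{equation}
The same bound for the tails of the series shows that it converges uniformly in $D(\La^3)$. So $f$ has the regularity \eqref{reg}.

Let $\Phi(h)$ be this solution for $f(0)=\theta^\eps(0)$ and $g=-\RD h\cdot\na h$. In the norm of $C([0,T];D(\La^3))$, \eqref{product} and \eqref{linear} give
\[
\|\Phi(0)\|\le\|\theta^\eps(0)\|_{3,D},\qquad \|\Phi(h)-\Phi(\tilde h)\|\le C\sqrt{T/\eps}\,\big(\|h\|+\|\tilde h\|\big)\|h-\tilde h\|.
\]
Thus $\Phi$ is a contraction of the closed ball of radius $1+\|\theta^\eps(0)\|_{3,D}$, for a time $T$ depending only on $\eps$ and this radius. Its fixed point solves \eqref{approx}. By restarting, it can be continued as long as $\|\theta^\eps\|_{3,D}$ stays bounded. Finally, \eqref{product} and \eqref{linear} also give
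\[
\|\theta^\eps(t)\|_{3,D}^2\le\|\theta^\eps(0)\|_{3,D}^2+\frac C\eps\int_0^t\|\theta^\eps\|_{2,D}^2\|\theta^\eps\|_{3,D}^2\,d\tau .
\]
By Gr\"onwall's lemma, on a finite interval a bound in $D(\La^2)$ implies a bound in $D(\La^3)$.
\end{proof}

For $t<T_\eps$ we put
\[
w=\La^2\theta^\eps=-\Delta\theta^\eps,\qquad\Theta=(\theta^\eps,u^\eps),\qquad A=\|\theta^\eps\|_{2,D}=\|w\|_{L^2},\qquad B=\|\theta^\eps\|_{2+\alpha,D}.
\]
Note that $A(0)\le A_0:=\|\theta_0\|_{2,D}$. Every term of \eqref{approx} lies in $L^2(0,T;D(\La^2))$ for $T<T_\eps$. We may therefore apply $\La^2=-\Delta$ to it, and the Leibniz rule gives
\begin{equation}\label{eq:w}
\pa_tw+u^\eps\cdot\na w+Lw=F:=\Delta u^\eps\cdot\na\theta^\eps+2\sum_{j,k=1}^2\pa_ju^\eps_k\,\pa_j\pa_k\theta^\eps .
\end{equation}
Pointwise,
\begin{equation}\label{pointwise}
|F|\le C|\na\Theta||\na^2\Theta|,\qquad|w|\le C|\na^2\Theta|.
\end{equation}
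Since $w(t)\in H^1_0$, we can multiply \eqref{eq:w} by $w$ and use \eqref{cancel}. Dropping the nonnegative term $\eps\|\La w\|_{L^2}^2$, we obtain
\begin{equation}\label{energy}
\frac12\frac d{dt}A^2+\kappa B^2\le\int_\Omega Fw\,dx .
\end{equation}
From now on all constants are independent of $\eps$.

\subsection{Uniqueness and convergence}
\begin{lemm}\label{lem:limit}
Let $T,K<\infty$, and suppose that
\begin{equation}\label{criterion}
\|\theta^\eps(t)\|_{2,D}+\int_0^t\|\na\theta^\eps\|_{L^\infty}\,d\tau\le K\qquad\text{for all }\eps\in(0,1]\text{ and }t<\min(T,T_\eps).
\end{equation}
Then $T_\eps>T$, and as $\eps\to0$ the functions $\theta^\eps$ converge in $C([0,T];L^2)$ to a solution $\theta$ of \eqref{SQG}. It is the only solution in $L^\infty(0,T;D(\La^2))$.
\end{lemm}
\begin{proof}
Lemma \ref{lem:approx} gives $T_\eps>T$. Let $\vartheta$ be either $\theta^\eta$ with $\eta\in(0,1]$, or any solution of \eqref{SQG} on $[0,T]$, in which case we set $\eta=0$. The difference $\delta=\vartheta-\theta^\eps$ satisfies
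\[
\pa_t\delta+\RD\vartheta\cdot\na\delta+\kappa\La^{2\alpha}\delta=-\RD\delta\cdot\na\theta^\eps+\eta\Delta\vartheta-\eps\Delta\theta^\eps .
\]
Multiplying by $\delta$, and using \eqref{cancel} and $\|\RD\delta\|_{L^2}=\|\delta\|_{L^2}$, we find
\[
\frac d{dt}\|\delta\|_{L^2}^2\le\big(1+2\|\na\theta^\eps\|_{L^\infty}\big)\|\delta\|_{L^2}^2+(\eps+\eta)^2K^2 .
\]
Also $\|\delta(0)\|_{L^2}\le|\eps-\eta|A_0$. Gr\"onwall's lemma yields
\begin{equation}\label{rate}
\sup_{[0,T]}\|\vartheta-\theta^\eps\|_{L^2}\le C(K,T,A_0)\,(\eps+\eta).
\end{equation}

The case $\eta>0$ shows that $\theta^\eps$ has a limit $\theta$ in $C([0,T];L^2)$, with $\theta(0)=\theta_0$ and $\|\theta(t)\|_{2,D}\le K$. By interpolation, the convergence holds in $C([0,T];D(\La^s))$ for all $s<2$. So, uniformly in time, $u^\eps\to\RD\theta$ in $L^\infty$, while $\na\theta^\eps\to\na\theta$, $\La^{2\alpha}\theta^\eps\to\La^{2\alpha}\theta$ and $\eps\La^2\theta^\eps\to0$ in $L^2$. Hence $\theta$ solves \eqref{SQG}. The case $\eta=0$ of \eqref{rate} shows that every solution equals $\theta$.
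\end{proof}

By weak lower semicontinuity, $\theta$ inherits any uniform bound on $\theta^\eps(t)$ in $D(\La^2)$ or $W^{2,p}$, and any uniform bound on $\theta^\eps$ in $L^2(0,T;D(\La^{2+\alpha}))$. Moreover $\|\na\theta^\eps\|_{L^\infty}\le CB$, because $H^{2+\alpha}\subset W^{1,\infty}$. Consequently, \emph{a bound on $A(t)^2+\int_0^tB^2\,d\tau$, uniform in $\eps$ and in $t<\min(T,T_\eps)$, implies existence and uniqueness in the class \eqref{class}.}

\subsection{Local existence}
Let $\kappa>0$. By \eqref{pointwise}, \eqref{Hs} and the embedding $H^{2+\alpha}\subset W^{1,\infty}$,
\[
\|F\|_{L^2}\le C\|\na\Theta\|_{L^\infty}\|\na^2\Theta\|_{L^2}\le C_1BA,\qquad C_1=C_1(\alpha).
\]
Thus \eqref{energy} becomes
\begin{equation}\label{ode}
\frac12\frac d{dt}A^2+\kappa B^2\le C_1A^2B,
\end{equation}
and Young's inequality gives $\frac d{dt}A^2+\kappa B^2\le C_1^2A^4/\kappa$. Put $T=\kappa/(2C_1^2A_0^2)$; the case $A_0=0$ is covered by part 2 below. For $t<\min(T,T_\eps)$ it follows that
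\[
A(t)^2\le\frac{A_0^2}{1-C_1^2A_0^2t/\kappa}\le2A_0^2,\qquad\kappa\int_0^tB^2\,d\tau\le3A_0^2 .
\]
This proves part 1, with $M=2C_1^2$.

\subsection{Global existence}
Since $A\le\lambda_1^{-\alpha/2}B$, inequality \eqref{ode} implies
\[
\frac12\frac d{dt}A^2+(\kappa-C_2A)B^2\le0,\qquad C_2=C_1\lambda_1^{-\alpha/2}.
\]
Assume $A_0<\kappa/C_2$. The continuous function $A$ is nonincreasing as long as it stays below $\kappa/C_2$, so it never reaches that value. Therefore
\[
A(t)^2+2(\kappa-C_2A_0)\int_0^tB^2\,d\tau\le A_0^2,\qquad t<T_\eps .
\]
Lemma \ref{lem:limit} now applies for every $T$. This proves part 2, with $C=C_2$.\qed

\section{Proof of Theorem \ref{main2}}\label{sec:2}
We begin with the $L^p$ estimates for the approximations, which hold for all $\kappa\ge0$ and $\alpha\in(0,1)$. The sign of the dissipative term is well known \cite{Res,CC,CI1}; we include the standard semigroup argument.

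\begin{lemm}\label{lem:Lp}
For $p\in[2,\infty)$ we have, on $[0,T_\eps)$,
\begin{equation}\label{Lp}
\|\theta^\eps(t)\|_{L^p}\le\|\theta_0\|_{L^p},\qquad\frac1p\frac d{dt}\|w\|_{L^p}^p\le\|F\|_{L^p}\|w\|_{L^p}^{p-1}.
\end{equation}
\end{lemm}
\begin{proof}
Let $f\in D(\La^2)$. By H\"older's inequality and (b),
\[
\int_\Omega|f|^{p-2}f\,\big(f-e^{-\tau\La^2}f\big)\,dx\ge\|f\|_{L^p}^p-\|f\|_{L^p}^{p-1}\|e^{-\tau\La^2}f\|_{L^p}\ge0 .
\]
The eigenfunction expansion shows that, with convergence in $L^2$ and a constant $c_\alpha>0$,
\[
\La^2f=\lim_{\tau\to0^+}\frac{f-e^{-\tau\La^2}f}\tau,\qquad\La^{2\alpha}f=c_\alpha\int_0^\infty\big(f-e^{-\tau\La^2}f\big)\frac{d\tau}{\tau^{1+\alpha}} .
\]
Hence $\int_\Omega|f|^{p-2}f\,Lf\,dx\ge0$.

Now let $f$ be $\theta^\eps$ or $w$, and let $T<T_\eps$. By \eqref{reg}, $f(t)\in D(\La^2)$ for almost every $t$, $\pa_tf\in L^2(0,T;L^2)$, and $|f|^{p-1}\in L^\infty(0,T;L^2)$ because $H^1\subset L^{2p-2}$. So $\|f\|_{L^p}^p$ is absolutely continuous, with derivative $p\int_\Omega|f|^{p-2}f\,\pa_tf\,dx$. Substitute \eqref{approx} or \eqref{eq:w}. The transport term vanishes by \eqref{cancel}, and the term containing $L$ has the favorable sign. Since $\|\theta^\eps(0)\|_{L^p}\le\|\theta_0\|_{L^p}$ by (b), both claims follow.
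\end{proof}

Let $\alpha\in(\frac12,1)$ and $\kappa>0$, and set
\[
s=2+\alpha>\frac52,\qquad q=\frac{6s-10}{2s-5}\in(2,\infty).
\]
With this choice the exponents in (d) satisfy
\[
\frac1{p_1}+\frac2{p_2}=\Big(3-\frac5s\Big)\frac1q+\frac5{2s}=1 .
\]
We have $\|\Theta\|_{H^s}\le CB$ by \eqref{Hs}, and $\|\Theta\|_{L^q}\le C\|\theta_0\|_{L^q}$ by (c) and \eqref{Lp}. The last norm is finite because $H^2\subset L^q$. Then \eqref{pointwise}, H\"older's inequality and (d) give
\[
\int_\Omega|Fw|\,dx\le C\|\na\Theta\|_{L^{p_1}}\|\na^2\Theta\|_{L^{p_2}}^2\le C\|\theta_0\|_{L^q}^{3-\frac5s}B^{\frac5s}\le\frac\kappa2B^2+C_\kappa\|\theta_0\|_{L^q}^q .
\]
The last step is Young's inequality, which applies because $5/s<2$. Inserting this in \eqref{energy} and integrating, we get
\[
A(t)^2+\kappa\int_0^tB^2\,d\tau\le A_0^2+2C_\kappa\|\theta_0\|_{L^q}^q\,t,\qquad t<T_\eps .
\]
Lemma \ref{lem:limit} applies for every $T$, and Theorem \ref{main2} follows.\qed

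\section{Proof of Theorem \ref{main3}}\label{sec:3}
The velocity is controlled by applying elliptic regularity to the stream function, which vanishes on the boundary.

\begin{lemm}\label{lem:W2p}
If $p\in(2,\infty)$ and $f\in H^1_0\cap W^{2,p}$, then
\[
\|f\|_{W^{2,p}}+\|\RD f\|_{W^{2,p}}\le C\|\Delta f\|_{L^p}.
\]
\end{lemm}
\begin{proof}
The bound on $f$ is (a) with $k=0$. Let $\psi=\La^{-1}f\in H^1_0$. Since $f\in D(\La^2)$, we have $\Delta\psi=-\La f=\La^{-1}\Delta f\in H^1_0$. By the embedding $H^1_0\subset L^p$ and (c),
\[
\|\Delta\psi\|_{W^{1,p}}\le C\|\na\La^{-1}\Delta f\|_{L^p}\le C\|\Delta f\|_{L^p}.
\]
Now (a) with $k=1$ gives $\|\psi\|_{W^{3,p}}\le C\|\Delta f\|_{L^p}$, and $\RD f=\na^\perp\psi$.
\end{proof}

Let $\theta_0\in H^1_0\cap W^{2,p}\subset D(\La^2)$ and $Y_0=\|\Delta\theta_0\|_{L^p}$. If $Y_0=0$, then $\theta^\eps=0$ and Lemma \ref{lem:limit} applies for every $T$, so assume $Y_0>0$. Since $\theta^\eps(t)\in D(\La^3)\subset H^1_0\cap W^{2,p}$, Lemma \ref{lem:W2p} gives $\|\Theta\|_{W^{2,p}}\le C\|w\|_{L^p}$. By \eqref{pointwise} and the embedding $W^{2,p}\subset W^{1,\infty}$,
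\[
\|F\|_{L^p}\le C\|\na\Theta\|_{L^\infty}\|\na^2\Theta\|_{L^p}\le C_3\|w\|_{L^p}^2,\qquad C_3=C_3(p).
\]
By \eqref{Lp}, the function $y=\|w\|_{L^p}^p$ therefore satisfies $y'\le pC_3y^{1+1/p}$. Also $y(0)\le Y_0^p$ by (b), because $w(0)=e^{-\eps\La^2}\La^2\theta_0$. Comparison with the corresponding differential equation yields
\[
\|w(t)\|_{L^p}\le\frac{Y_0}{1-C_3Y_0t}\le2Y_0,\qquad t<\min\Big(\frac1{2C_3Y_0},\,T_\eps\Big).
\]
As $Y_0\le C\|\theta_0\|_{W^{2,p}}$, we can choose $c=c(p)>0$ so that $T=c/\|\theta_0\|_{W^{2,p}}\le1/(2C_3Y_0)$. Then $\|\theta^\eps(t)\|_{W^{2,p}}\le CY_0$ for $t<\min(T,T_\eps)$, which implies \eqref{criterion}. Lemma \ref{lem:limit} provides the unique solution on $[0,T]$, and this solution inherits the bound in $W^{2,p}$.\qed

\begin{rema}
The last proof did not use the assumption $\kappa=0$. So Theorem \ref{main3} holds for all $\kappa\ge0$ and $\alpha\in(0,1)$, with a lifespan and a bound independent of both. In all three theorems, uniqueness holds in the larger class $L^\infty(0,T;D(\La^2))$.
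\end{rema}

\end{document}
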